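# Cutting a graph into short pieces: a simple proof that finite total length induces the end topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgakopoulos proved that the metric completion of a countable graph with summable edge lengths is its edge-end compactification. For a locally finite graph this is the Freudenthal compactification. We give a short proof from the definitions, which sends each end to the limit of its rays and pulls the metric back. We also give a short direct proof of his theorem that the line graph of a countable topologically Eulerian graph has a Hamilton circle.

## 1. Introduction

Let $G$ be a countable simple graph, viewed as a 1-complex in which each edge $e$ is an interval of length $\ell(e)>0$. Let $d(x,y)$ be the infimum of the lengths of the $x$–$y$ arcs in $G$. Identify points at distance $0$ and let $|G|_\ell$ be the completion.

The main theorem of [G11] identifies this space with the space $\mathrm{ETOP}(G)$ formed by $G$ and its edge-ends, defined in Section 2.

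**Theorem A** (Georgakopoulos [G11, Theorems 3.1 and 1.1]). *If $\sum_e\ell(e)<\infty$, then the identity on $G$ induces a homeomorphism $\mathrm{ETOP}(G)\to|G|_\ell$. In particular, if $G$ is connected and locally finite, then $|G|_\ell$ is its Freudenthal compactification.*

The second sentence is a special case of the first, since for such graphs $\mathrm{ETOP}(G)$ is the standard description of the Freudenthal compactification [DK03].

The other theorem stated in the introduction of [G11] and proved in that paper concerns the line graph $L(G)$. Its terms are defined in Section 4.

**Theorem B** (Georgakopoulos [G11, Theorem 1.4]). *If $G$ is countable, has an edge, and $\mathrm{ETOP}(G)$ has a topological Euler tour, then $\mathrm{MTOP}(L(G))$ has a Hamilton circle.*

### Previous work

The simplest earlier proof of the full Theorem A that I know is the original one. There are several related results.

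- For locally finite graphs of finite total length, Carlson [C08] showed that the completion is compact and that any two of its points are separated by finitely many points of the graph.
- Rühmann [R] enlarged the family of length functions known to induce $\mathrm{ETOP}$.
- Düfel, Kennedy, Mugnolo, Plümer and Täufer [DKMPT, Appendix A] obtain the homeomorphism for locally finite graphs all of whose ends have finite volume. They use a map from the metric boundary to the ends.
- Georgakopoulos [G14, Section 3] proved an analogue for graph-like continua, starting from a space already known to be compact and metrizable.

Theorem B was proved for locally finite graphs in [G09]. The only earlier proof I know for all countable graphs is that of [G11, Section 7].

### What is new

The contribution is the two proofs. The original proof of Theorem A builds a metric on $\mathrm{ETOP}(G)$ and then shows that the resulting space is the completion. We instead map into the completion and use the metric it already has. This removes three of the five original steps and shortens the other two.

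| Step in [G11] | Here |
|---|---|
| Define distances to ends by infima over rays and double rays, and check the metric axioms | Not needed |
| Compare balls with basic open sets, adjusting for half-edges | Two inequalities |
| Prove completeness by cases, using the star–comb lemma | Erase the loops of one walk |
| Match the vertex identifications in the two spaces, and check that $G$ embeds isometrically and densely | Not needed |
| Verify the universal property of the completion | Not needed |

It is remarked in [G11], without details, that the universal property can be avoided. The two underlying estimates also come from that paper: little length lies outside a large finite edge set, and crossing a finite edge set costs a positive length. Cutting at finitely many points appears in [C08] and [G14]. Condition $(*)$ below is a version of "uniformly graph-like" from [G14].

For Theorem B, the original proof constructs a special Euler tour as a limit of maps into a possibly non-Hausdorff space, using compactness. It then transfers this tour to the line graph and reparametrizes it. We keep its idea of inserting closed trails one component at a time, but write down the Hamilton circle directly. No value of our map is ever revised, so the convergence argument, the transfer and the reparametrization all disappear.

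Neither proof uses a lemma of [G11]. Beyond elementary topology, the first uses no outside result, and the second uses only Euler's theorem for finite graphs.

## 2. The space ETOP(G)

Two rays are *edge-equivalent* if, for every finite edge set $F$, they have tails in the same component of $G-F$. The equivalence classes are the *edge-ends*. Let $X$ consist of $G$ and its edge-ends, with the topology generated by the following sets:

1. open intervals between two inner points of an edge;
2. for a finite edge set $F$ and a component $C$ of $G-F$, the union of $C$, the edge-ends with a ray in $C$, and one half-open segment $[v,z)$ of $e$ for each edge $e\in F$ and each endvertex $v\in C$ of $e$. Here $z$ is an inner point of $e$.

The space $\mathrm{ETOP}(G)$ is obtained from $X$ by identifying points that have the same open neighbourhoods.

Both kinds of generating set have one description. Let $S$ be a finite set of inner points of edges. Only finitely many edges meet $S$, so all rays of a given edge-end have tails in the same arc-component of $G\setminus S$. An **$S$-piece** is an arc-component of $G\setminus S$ together with the edge-ends whose rays have tails in it. The $S$-pieces partition $X\setminus S$.

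*The pieces, as $S$ varies, are exactly the generating sets.* A piece with no vertex is of type 1. A piece with a vertex is of type 2, where $F$ is the set of edges meeting $S$. Conversely, a set of type 1 arises by cutting at its two endpoints. A set of type 2 arises by cutting at those tips $z$ that do not belong to it.

If $G$ is disconnected, we allow $d=\infty$. Both spaces in Theorem A are then topological sums over the components of $G$, so we may assume that $G$ is connected.

## 3. Proof of Theorem A

We use finite total length only to obtain the following property.

> $(*)$ For every $\varepsilon>0$ there is a finite set $S$ of inner points of edges such that $d(x,y)\le\varepsilon$ whenever $x,y\in G$ lie in the same $S$-piece.

To see this, choose $n$ edges that carry all but at most $\varepsilon/2$ of the total length. Cut them into segments of length at most $\varepsilon/(4n)$. A piece contains at most $2n$ of these segments, so its total length is at most $\varepsilon$.

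**Step 1: the map.** By $(*)$, the vertices of any ray form a Cauchy sequence, and edge-equivalent rays have the same limit in $|G|_\ell$. Sending each edge-end to this limit extends the canonical map $G\to|G|_\ell$ to a map
$$\varphi:X\to|G|_\ell .$$
Extend $d$ to a pseudometric on $X$ by letting $d(x,y)$ be the distance between $\varphi(x)$ and $\varphi(y)$. For every $S$, each edge-end is then a $d$-limit of vertices in its own $S$-piece.

**Step 2: $d$ induces the topology of $X$.** Let $P$ be an $S$-piece, for any $S$. Then
$$d(x,y)\ge d(x,S)\qquad\text{for all }x\in P,\ y\in X\setminus P .$$
For $x,y\in G$ this holds because every $x$–$y$ arc meets $S$. For edge-ends it follows by taking limits.

Moreover, $d(x,S)>0$. Indeed, around each $s\in S$ take an interval of some radius $\delta>0$ that lies inside its edge and misses $x$. All points of $G$ outside this interval, and hence all their limits, have distance at least $\delta$ from $s$. Thus every piece is $d$-open.

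Conversely, every point lies in pieces of arbitrarily small diameter. For an inner point of an edge, take a short interval. For a vertex or edge-end, use $(*)$, whose inequality also passes to limits. So every ball contains a piece containing its centre.

**Step 3: $\varphi$ is onto.** Let $y\in|G|_\ell\setminus\varphi(G)$. Each edge has compact image, and so has positive distance from $y$. By $(*)$, for each $\varepsilon>0$ all but finitely many edges have diameter at most $\varepsilon$. Since $y$ is a limit of points of $G$, it is therefore a limit of vertices $v_1,v_2,\dots$.

Join each $v_n$ to $v_{n+1}$ by a path of length less than $d(v_n,v_{n+1})+1/n$. Together these paths form an infinite walk converging to $y$. As $y\notin\varphi(G)$, the walk visits each vertex only finitely often.

Start at $v_1$, and always leave the current vertex along the edge by which the walk leaves it for the last time. This traces a ray whose vertices form a subsequence of the walk. Its edge-end is mapped to $y$.

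**Conclusion.** The map $\varphi$ is onto, and by Step 2 the open sets of $X$ are exactly the preimages of open sets of $|G|_\ell$. Hence two points of $X$ have the same neighbourhoods if and only if they have the same image. The induced bijection $\mathrm{ETOP}(G)\to|G|_\ell$ matches open sets with open sets, so it is a homeomorphism. ∎

**Remark.** The proof gives the conclusion for every length function satisfying $(*)$, summable or not. It also shows that $\mathrm{ETOP}(G)$ is compact for every connected countable $G$. Indeed, choose summable lengths. Each $S$ leaves only finitely many pieces, so by $(*)$ the complete space $|G|_\ell$ is totally bounded.

## 4. Proof of Theorem B

A *topological Euler tour* is a continuous map $\sigma:S^1\to\mathrm{ETOP}(G)$ that traverses each edge exactly once. That is, the preimage of each open edge is an open interval mapped homeomorphically onto it.

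Write $L=L(G)$. An *end* of $L$ is a class of rays that no finite vertex set separates. For a subgraph $K\subseteq L$, let $\widehat K$ consist of $K$ and the ends of $L$ with a ray in $K$.

The Hausdorff space $\mathrm{MTOP}(L)$ consists of $L$, with edges of length 1, and its ends. Points of $L$ have their small metric balls as basic neighbourhoods. A basic neighbourhood of an end $\omega$ is given by a finite set $F\subseteq V(L)$ and a number $\varepsilon\in(0,1)$. If $K$ is the component of $L-F$ containing tails of the rays of $\omega$, this neighbourhood consists of $\widehat K$ and the points of $L$ at distance less than $\varepsilon$ from $K$.

A *Hamilton circle* is a homeomorphic copy of $S^1$ containing every vertex.

**Step 1: a partition into cycles.** Let $F$ be a finite cut of $G$. Removing the midpoints of its edges splits $\mathrm{ETOP}(G)$ into two disjoint open sets, one for each side of the cut. The Euler tour changes sides exactly $|F|$ times, so $|F|$ is even. The case $F=\varnothing$ shows that all edges lie in one component. After discarding isolated vertices, we may assume that $G$ is connected.

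A graph with no finite odd cut has no bridge, so each of its edges lies on a cycle. Deleting the edges of a cycle creates no finite odd cut. Enumerate $E(G)$, and repeatedly delete the edges of a cycle through the first remaining edge. This partitions $E(G)$ into finite cycles. (It is the easy countable case of a theorem of Nash-Williams [NW60].)

Call a subgraph *good* if it is a non-empty connected union of cycles of this partition.

**Step 2: a tree of closed trails.** We process good subgraphs $D$, each with a root vertex $v$. We begin with $D=G$ and any root.

Choose a finite good subgraph $H(D)\subseteq D$ that contains the first edge of $D$ and at least $\min\{3,\deg_D v\}$ edges at $v$. To obtain one, take a finite connected subgraph of $D$ containing the required edges, and add the partition cycles through its edges. By Euler's theorem, $H(D)$ has a closed Euler trail
$$v=v_0,\ e_1,\ v_1,\ \dots,\ e_k,\ v_k=v,\qquad k\ge3 .$$
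Put $a(D)=e_1$ and $b(D)=e_k$. These are distinct edges at the root.

The *children* of $D$ are the components of $D-E(H(D))$ that have an edge. They are good. Each child contains some $v_i$ with $0<i<k$. Indeed, it meets $H(D)$ because $D$ is connected. If it contains $v$, then $H(D)$ has at least three edges at $v$, so the trail also visits $v$ at an inner position.

For each child choose one such $i$, call it the child's *position*, and make $v_i$ its root. Distinct children are disjoint and so have distinct positions. In particular there are finitely many. Process them in the same way.

Give $G$ depth $0$. Let $F_n$ be the union of the sets $E(H(D))$ over all $D$ of depth less than $n$. Induction on $n$ gives two facts.

- **(a)** The set $F_n$ is finite. The graphs $D$ of depth $n$ are the components of $G-F_n$ that have an edge, so their line graphs $L(D)$ are the components of $L-F_n$.
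- **(b)** The set $F_n$ contains the first $n$ edges of $G$. Thus the sets $E(H(D))$ partition $E(G)=V(L)$.

**Step 3: the map.** We define $\tau:[0,1]\to\mathrm{MTOP}(L)$. Each $D$ receives a closed interval $I(D)$ whose endpoints are mapped to $a(D)$ and $b(D)$. We start with $I(G)=[0,1]$.

With the notation of Step 2, divide $I(D)$ into consecutive equal closed intervals $J_1,\dots,J_{k-1}$.

- If no child has position $i$, map $J_i$ linearly onto the edge of $L$ from $e_i$ to $e_{i+1}$.
- If a child $D'$ has position $i$, map the first third of $J_i$ linearly onto the edge from $e_i$ to $a(D')$. Map the last third linearly onto the edge from $b(D')$ to $e_{i+1}$. Let $I(D')$ be the closed middle third.

These edges of $L$ exist because all the edges of $G$ involved are incident with $v_i$. The assignments agree at common endpoints. By (b), every vertex of $L$ has exactly one preimage. No edge of $L$ is used twice, so the map defined so far is injective.

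A point $t$ is still unassigned exactly when it lies in every $I(D_n)$ for an infinite chain $G=D_0,D_1,\dots$ of successive children. Each chain has exactly one such point, since the lengths of its intervals tend to $0$. This point is interior to every $I(D_n)$, because $I(D_{n+1})$ lies in the interior of $I(D_n)$.

For such a chain, list the edges $e_1,\dots,e_i$ of the trail of $D_0$, where $i$ is the position of $D_1$. Continue with the trail of $D_1$ up to the position of $D_2$, and so on. This list is a ray of $L$ with a tail in every $L(D_n)$. Let $\tau(t)$ be its end. By construction,
$$\tau(I(D))\subseteq\widehat{L(D)}\qquad\text{for every }D. \tag{1}$$

**Step 4: verification.** Two different chains differ at some depth $n$, and by (a) the set $F_n$ separates their ends. Hence $\tau$ is injective.

Let $t$ be the point of a chain $(D_n)$. Let $U$ be a basic neighbourhood of $\tau(t)$, given by a finite set $F$. By (b), $F\subseteq F_n$ for some $n$. The graph $L(D_n)$ is connected, avoids $F$, and contains a ray of $\tau(t)$. Therefore $\widehat{L(D_n)}\subseteq U$. By (1), $\tau$ maps the neighbourhood $I(D_n)$ of $t$ into $U$, so $\tau$ is continuous at $t$.

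Every other point of $[0,1]$ has a neighbourhood covered by at most two closed intervals that are mapped linearly onto edges. So $\tau$ is continuous everywhere.

Finally, $\tau(1)=b(G)$ and $\tau(0)=a(G)$ are adjacent in $L$. The edge joining them is unused, because the trail of $G$ has $k\ge3$ edges. Adding this edge gives a continuous injection $S^1\to\mathrm{MTOP}(L)$ whose image contains every vertex. Since $S^1$ is compact and $\mathrm{MTOP}(L)$ is Hausdorff, the image is a Hamilton circle. ∎
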